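# A DIRECT PROOF OF THE HEAVY TRAFFIC LIMIT FOR PROCESSOR SHARING WITH SOFT DEADLINES

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the Gromoll–Kruk diffusion limit for the measure valued process of residual service times and lead times in a GI/GI/1 processor sharing queue. Up to a vanishing error, the queue length and the workload are shown to be two weighted averages of past queue lengths. A linear combination of the two weights has $L^1$ norm less than one, and state space collapse follows by contraction. The only queueing limit theorem used is the classical one for the workload. As a by-product, the $4+p$ moment condition on service times is reduced to convergence of second moments.

## 1. Introduction

When the jobs in a queue carry deadlines, one would like to know how many of them are late, and by how much. Queue length and workload do not reveal this, and the natural state descriptor is a measure that records timing information for every job. Heavy traffic limits for such descriptors were found for the earliest deadline first discipline in [5], and for processor sharing by Gromoll and Kruk [8].

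In the model of [8], jobs arrive in a renewal stream, each with a service time and an initial lead time, which may be dependent. The server divides its effort equally among all jobs present and disregards their deadlines. The state has one atom for each job, located at its residual service time and current lead time. Theorem 2.2 of [8] asserts that the diffusion scaled state converges to $\vartheta_e^{Z^*(\cdot)}$, where $\{\vartheta_e^z:z\ge0\}$ is an explicit family of measures and $Z^*(\cdot)$ is a reflected Brownian motion.

The proof in [8] follows the program of Bramson [3] and Williams [18]. It uses empirical process theory to obtain precompactness of shifted fluid scaled paths, identifies their limit points, and shows that these approach equilibrium. It also takes as an input the queue length limit of Gromoll [7], which is proved by the same program and depends on the fluid analysis in [9, 15]. The program was later extended to limited processor sharing [19], and a relative entropy approach to the equilibrium step was given in [16]. For Poisson arrivals and without deadlines, the queue length limit was obtained through excursion theory in [12], under a second moment condition. Firm deadlines in overload lead to a different problem, treated in [13].

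The present paper proves the theorem of [8] without using any of these results. In particular, the queue length limit is a conclusion rather than an input. No fluid model, measure valued tightness argument, empirical process theory or key renewal theorem is needed.

The argument can be outlined as follows. Work on fluid scale, and let $V_t(u)$ be the time the server has taken to deliver the last $u$ units of service per job before time $t$. Its derivative $z_t(u)$ is the queue length at time $t-V_t(u)$. A job of size $v$ is present at time $t$ exactly when its age is less than $V_t(v)$. A law of large numbers therefore expresses the whole state in terms of $V_t$. For the queue length $Z$ and the workload $W$, it gives

$$Z(t)\approx\int_0^\infty f(u)z_t(u)\,du,\qquad CW(t)\approx\int_0^\infty g(u)z_t(u)\,du,$$

where $C$ is a constant and $f,g$ are probability densities. The workload is nearly constant on fluid scale. Consequently, $Z(t)-CW(t)$ is approximately the $f$-average of its own past values, while the $g$-average of those values is approximately zero. One may thus replace $f$ by $f-\lambda g$ for any $\lambda$. For small $\lambda>0$ this kernel has $L^1$ norm less than one, which forces $Z-CW$ to vanish. Then $V_t$ is asymptotically linear, and the state collapses.

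Several ingredients have earlier sources. The time change by cumulative service goes back to [11]; see also [6, 12]. The relation for $Z(t)$ above is a prelimit form of the renewal equation for the fluid model, whose long time behavior is studied in [4, 9, 15]. Quadrants serve as test sets in [8], and arrivals in fluid time windows are controlled by diffusion scale tightness in [8, 19]. Cancelling the common part of two kernels is reminiscent of Doeblin's argument for Markov chains. The contribution here is to combine the queue length and workload relations into a contraction that acts directly on the prelimit paths.

Section 2 describes the model and states the theorem. Section 3 collects the probabilistic estimates, Section 4 represents the state in terms of $V_t$, and Section 5 carries out the contraction.

### 1.1. Notation

Put $\mathbb H_+=[0,\infty)\times\mathbb R$, with generic point $(v,l)$, and let $\chi(v,l)=v$. The finite nonnegative Borel measures on $\mathbb H_+$ form the space $\mathbf M$, whose weak topology is induced by the Prohorov metric $\mathbf d$. Write $\langle\phi,\xi\rangle=\int\phi\,d\xi$. Path spaces carry the Skorohod $J_1$-topology, and $\Rightarrow$ denotes convergence in distribution. For $x\in[0,\infty)$ and $y\in[-\infty,\infty)$, let $Q_{x,y}=(x,\infty)\times(y,\infty)$, and for $\xi,\zeta\in\mathbf M$, let

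$$\|\xi-\zeta\|=\sup_{x,y}|\xi(Q_{x,y})-\zeta(Q_{x,y})|.$$

The supremum of an empty set of nonnegative numbers is zero. All suprema below are measurable by right continuity.

## 2. The model and the limit theorem

### 2.1. Sequence of models

The models are indexed by $r$, which tends to infinity through a sequence of positive numbers. In the $r$th model, job $i$ arrives at time $U_i^r=u_1^r+\dots+u_i^r$, and $E^r(t)$ counts the arrivals in $(0,t]$. The $u_i^r$ are independent and nonnegative, with $u_1^r>0$. For $i\ge2$ they are identically distributed, with mean $1/\alpha^r\in(0,\infty)$ and standard deviation $a^r<\infty$.

Job $i$ has service time $v_i^r>0$ and initial lead time $l_i^r\in\mathbb R$. These pairs are i.i.d. and independent of $E^r(\cdot)$. The service times have mean $1/\beta^r$ and standard deviation $b^r<\infty$. At time zero there are $Z^r(0)<\infty$ jobs, with service times $\tilde v_j^r>0$ and lead times $\tilde l_j^r$. This initial condition is independent of $(\{u_i^r\}_{i\ge2},\{(v_i^r,l_i^r)\}_{i\ge1})$.

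Let $\delta^+_{(v,l)}$ be the unit mass at $(v,l)$ if $v>0$, and zero otherwise. The state descriptor is

$$\mathcal Z^r(t)=\sum_{j=1}^{Z^r(0)}\delta^+_{(\tilde v_j^r-S^r(t),\ \tilde l_j^r-t)}+\sum_{i=1}^{E^r(t)}\delta^+_{(v_i^r-S^r(t)+S^r(U_i^r),\ l_i^r-t+U_i^r)},\tag{2.1}$$

where $Z^r(t)=\langle1,\mathcal Z^r(t)\rangle$ is the queue length and

$$S^r(t)=\int_0^t\frac{1_{\{Z^r(s)>0\}}}{Z^r(s)}\,ds$$

is the cumulative service per job.

### 2.2. Scaling

Let $\breve\vartheta^r$ be the law of $(v_1^r,l_1^r/r)$. The fluid and diffusion scaled descriptors are given by

$$\bar{\mathcal Z}^r(t)(B\times B')=r^{-1}\mathcal Z^r(rt)(B\times rB'),\qquad \hat{\mathcal Z}^r(t)=\bar{\mathcal Z}^r(rt),$$

for Borel sets $B\subset[0,\infty)$ and $B'\subset\mathbb R$. The diffusion scaled workload is $\hat W^r(t)=\langle\chi,\hat{\mathcal Z}^r(t)\rangle$.

### 2.3. Asymptotic assumptions

Fix $\alpha>0$, $a,b\ge0$, $\gamma\in\mathbb R$, and a probability measure $\vartheta$ on $\mathbb H_+$ with

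$$\vartheta(\{0\}\times\mathbb R)=0,\qquad\langle\chi,\vartheta\rangle=\alpha^{-1},\qquad\langle\chi^2,\vartheta\rangle=\alpha^{-2}+b^2.\tag{2.2}$$

The primitives are required to satisfy, as $r\to\infty$,

$$(\alpha^r,a^r)\to(\alpha,a),\qquad \mathbf E[u_1^r]/r\to0,\qquad\{(u_2^r)^2\}_r\text{ is uniformly integrable},\tag{2.3}$$

$$\breve\vartheta^r\to\vartheta\text{ weakly},\qquad(\beta^r,b^r)\to(\alpha,b),\qquad r(1-\alpha^r/\beta^r)\to\gamma.\tag{2.4}$$

**Definition 2.1** (Invariant manifold). Let $\vartheta_e^0$ be the zero measure. For $z>0$, define $\vartheta_e^z\in\mathbf M$ by

$$\vartheta_e^z([x,\infty)\times[y,\infty))=\alpha\int_0^\infty\vartheta([x+u/z,\infty)\times[y+u,\infty))\,du,\qquad(x,y)\in\mathbb H_+.$$

The initial conditions are required to satisfy

$$(\bar{\mathcal Z}^r(0),\langle\chi,\bar{\mathcal Z}^r(0)\rangle)\Rightarrow(\Theta,\langle\chi,\Theta\rangle),\qquad\Theta\in\{\vartheta_e^z:z\ge0\}\ \text{a.s.}\tag{2.5}$$

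Conditions (2.2)–(2.5) together are referred to as (A). They follow from assumption (A) of [8], which in addition imposes $4+p$ moments on the service times, $2+p$ moments on the interarrival times, and further moment conditions on the initial state.

Weak convergence together with convergence of second moments implies uniform integrability of the squares. Thus (2.2) and (2.4) give

$$\lim_{K\to\infty}\sup_r\mathbf E[(v_1^r)^2;\,v_1^r>K]=0.\tag{2.6}$$

### 2.4. Limit theorem

Let (A) hold, and put

$$C=\frac{2}{\alpha\langle\chi^2,\vartheta\rangle}=\frac{2\alpha}{1+\alpha^2b^2}.$$

Let $Z^*(\cdot)$ be a reflected Brownian motion on $[0,\infty)$ with drift $-C\gamma$, variance $C^2\alpha(a^2+b^2)$, and initial law that of $\langle1,\Theta\rangle$. This is the process $Z^*(\cdot)$ of [8], so the following statement contains Theorem 2.2 of that paper.

**Theorem 2.2.** *In $\mathbf D([0,\infty),\mathbf M)$, one has $\hat{\mathcal Z}^r(\cdot)\Rightarrow\vartheta_e^{Z^*(\cdot)}$ as $r\to\infty$.*

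## 3. Preliminary estimates

For the rest of the paper, (A) is in force, and $T>0$ and an integer $M\ge1$ are fixed. The index $r$ is dropped from the following fluid scaled quantities:

$$\mu(t)=\bar{\mathcal Z}^r(t),\qquad Z(t)=\langle1,\mu(t)\rangle,\qquad W(t)=\langle\chi,\mu(t)\rangle,\qquad(\tau_i,v_i,l_i)=(U_i^r/r,\ v_i^r,\ l_i^r/r).$$

The diffusion time interval $[0,T]$ corresponds to the fluid time interval $[0,rT]$.

### 3.1. The invariant manifold

**Lemma 3.1.** *For $z\ge0$ and every quadrant $Q_{x,y}$,*

$$\vartheta_e^z(Q_{x,y})=\alpha\int\big[z(v-x)^+\wedge(l-y)^+\big]\,\vartheta(dv,dl).\tag{3.1}$$

*Consequently, $\langle1,\vartheta_e^z\rangle=z=C\langle\chi,\vartheta_e^z\rangle$ and $\|\vartheta_e^z-\vartheta_e^{z'}\|\le|z-z'|$. If $\xi_n\in\mathbf M$ vanish on $\{0\}\times\mathbb R$, then $\xi_n\to\vartheta_e^z$ weakly if and only if $\|\xi_n-\vartheta_e^z\|\to0$.*

*Proof.* By Fubini's theorem, the right side of (3.1) is the mass of the closed quadrant in Definition 2.1. It is continuous in $(x,y)$, including at $y=-\infty$. Hence $\vartheta_e^z$ charges no horizontal or vertical line, and (3.1) follows. The three stated consequences follow from (3.1) and (2.2). The last assertion is the usual characterization of weak convergence by distribution functions, combined with Pólya's theorem that the convergence is uniform when the limiting distribution function is continuous. $\square$

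### 3.2. Arrivals and workload

The next proposition is the classical input to the proof. It makes no reference to processor sharing. Let $\phi$ be either $\chi$ or the indicator of a Borel set $B$ with $\vartheta(\partial B)=0$, and put

$$X_\phi^r(t)=\frac1r\Bigg(\sum_{i=1}^{E^r(r^2t)}\phi(v_i,l_i)-\alpha^rr^2t\,\langle\phi,\breve\vartheta^r\rangle\Bigg).$$

**Proposition 3.2.** *The processes $X_\phi^r(\cdot)$ converge in distribution to a driftless Brownian motion with variance $\alpha\operatorname{Var}_\vartheta(\phi)+\alpha^3a^2\langle\phi,\vartheta\rangle^2$, which may be zero. Moreover, $C\hat W^r(\cdot)\Rightarrow Z^*(\cdot)$.*

*Proof.* The first statement is the functional central limit theorem for renewal reward processes; see [14] for the underlying invariance principle for triangular arrays, and [17], Section 7.4. The Lindeberg conditions hold by (2.3) and (2.6). Since $u_1^r/r\Rightarrow0$, the delay is negligible, so $X_\chi^r(\cdot)$ is asymptotically independent of the initial condition.

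The second statement is the heavy traffic limit for the workload of a work conserving server [10], [17], Section 9.3. Indeed, $\hat W^r(\cdot)$ is the image of

$$t\mapsto\hat W^r(0)+X_\chi^r(t)-r(1-\alpha^r/\beta^r)t$$

under the continuous one-dimensional reflection map, and $C\langle\chi,\Theta\rangle=\langle1,\Theta\rangle$ by Lemma 3.1. $\square$

Fluid time intervals of length $L$ have length $L/r$ on diffusion scale, and the limits in Proposition 3.2 are continuous. This has two consequences for each fixed $L$. First, $\sup_{t\le rT}W(t)$ is tight and

$$\mathbf w(L):=\sup_{0\le s\le t\le rT,\ t-s\le L}|W(t)-W(s)|\Rightarrow0.\tag{3.2}$$

Second, let $N_B(s,t]=r^{-1}\#\{i:s<\tau_i\le t,\ (v_i,l_i)\in B\}$. If $\vartheta(\partial B)=0$, then $\alpha^r\breve\vartheta^r(B)\to\alpha\vartheta(B)$, and so

$$\sup_{0\le s\le t\le rT,\ t-s\le L}\big|N_B(s,t]-\alpha(t-s)\vartheta(B)\big|\Rightarrow0.\tag{3.3}$$

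### 3.3. Large jobs

While the scaled queue length is at most $M$, a job of size $v$ stays for at most $Mv$ units of fluid time. The work of the large arrivals still present is then bounded by

$$H_K=\sup_{t\le rT}\frac1r\sum_iv_i\,1\{v_i>K,\ t-Mv_i<\tau_i\le t\}.$$

**Lemma 3.3.** *For each $\varepsilon>0$, $\lim_{K\to\infty}\limsup_{r\to\infty}\mathbf P(H_K>\varepsilon)=0$.*

*Proof.* By monotonicity, one may take $K\ge1$ to be a power of two. Fix $\delta>0$. Let $\Omega_1$ be the event that each interval $(n-1,n]\cap(0,rT]$, $n=1,2,\dots$, contains at most $2\alpha r$ arrivals. Let $\Omega_2$ be the event that $v_i\le\delta r$ whenever $\tau_i\le rT$. Then $\mathbf P(\Omega_1)\to1$ by (3.3), and by (2.6),

$$\mathbf P(\Omega_1\setminus\Omega_2)\le2\alpha r\lceil rT\rceil\,\mathbf P(v_1>\delta r)\to0.$$

For $k\ge0$, cut $(0,rT]$ into $m_k=\lceil rT/(M2^{k+1})\rceil$ consecutive intervals of length $M2^{k+1}$, the last possibly shorter. Let $n_{k,j}$ count the arrivals in the $j$th interval with $2^k<v_i\le2^{k+1}$. A window of length at most $M2^{k+1}$ meets at most two of these intervals. So, on $\Omega_2$,

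$$H_K\le\frac4r\sum_{k:\,K\le2^k\le\delta r}2^k\max_jn_{k,j}.\tag{3.4}$$

Let $\mathbf E'$ denote expectation given the arrival times, and put $q_k=\mathbf P(2^k<v_1\le2^{k+1})$. On $\Omega_1$, each $n_{k,j}$ is conditionally binomial with mean at most $4\alpha Mr2^kq_k$. A binomial variable $n$ satisfies $\mathbf Ee^n\le e^{2\mathbf En}$, and $\log\lceil x\rceil\le\sqrt x$ for $x>0$. The standard bound for a maximum by Jensen's inequality ([2], Section 2.5) gives

$$\mathbf E'\max_jn_{k,j}\le\log\sum_{j=1}^{m_k}\mathbf E'e^{n_{k,j}}\le\sqrt{rT/2^k}+8\alpha Mr2^kq_k.$$

Summing over $k$, the conditional expectation of the right side of (3.4) is, on $\Omega_1$, at most

$$14\sqrt{T\delta}+32\alpha M\,\mathbf E[v_1^2;\,v_1>K].$$

Apply Markov's inequality, let $r\to\infty$, then $\delta\to0$, and finally let $K\to\infty$ using (2.6). $\square$

## 4. Representation of the state

### 4.1. Time change

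It is convenient to keep the service clock running during idle periods and before time zero. Define

$$Y(t)=Z(t^+)\vee r^{-1},\qquad S(t)=\int_0^t\frac{ds}{Y(s)},\qquad t\in\mathbb R,$$

where $t^+=t\vee0$. The function $Y$ is right continuous and piecewise constant, and $S$ is continuous and strictly increasing. During the stay of any job, $S(t)$ has the same increments as $S^r(rt)$. Hence (2.1) gives the dynamic equation

$$\mu(t)(Q_{x,y})=\mu(0)(Q_{x+S(t),\,y+t})+\frac1r\#\{i:\tau_i\le t,\ S(t)-S(\tau_i)<v_i-x,\ t-\tau_i<l_i-y\}.\tag{4.1}$$

For $t,u\ge0$, define $V_t(u)\ge0$ by $S(t)-S(t-V_t(u))=u$, and put $V_t(u)=0$ for $u<0$. Differentiating the inverse function gives

$$V_t(u)=\int_0^{u^+}z_t(w)\,dw,\qquad\text{where }z_t(w)=Y(t-V_t(w)).\tag{4.2}$$

Since $Y$ is constant before time zero,

$$(V_t(u)-t)^+=Y(0)(u-S(t))^+,\qquad u\in\mathbb R.\tag{4.3}$$

Estimates will first be proved on the random set

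$$\mathcal T=\{t\in[0,rT]:Y(s)\le M\text{ for all }s<t\}.$$

This set is empty if $Y(0)>M$, and is otherwise a closed interval starting at zero. For $t\in\mathcal T$, one has $z_t\le M$ on $(0,\infty)$, so $V_t$ is $M$-Lipschitz.

Below, $o(1)$ denotes a random quantity that tends to zero in probability as $r\to\infty$, *uniformly in $t\in\mathcal T$ and in the quadrant $Q_{x,y}$*. All other parameters are held fixed in this limit.

### 4.2. A form of Little's law

For $t\in\mathcal T$, put

$$h_{t,x,y}(v,l)=V_t(v-x)\wedge(l-y)^+.$$

By (4.1), an arrived job lies in $Q_{x,y}$ at time $t$ if and only if its age $t-\tau_i$ is less than $h_{t,x,y}(v_i,l_i)$. The next lemma says that the mass of the quadrant is the arrival rate times the mean of this age limit.

**Lemma 4.1.** $\quad\mu(t)(Q_{x,y})=\alpha\langle h_{t,x,y},\vartheta\rangle+o(1)$.

*Proof.* Write $h_{t,x,y}=h_0+h_1$, with $h_0=(h_{t,x,y}-t)^+$ and $h_1=h_{t,x,y}\wedge t$. These two parts will account for the two terms in (4.1).

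By (2.5), the Skorohod representation theorem and Lemma 3.1, $\|\mu(0)-\vartheta_e^{Y(0)}\|\Rightarrow0$. By (3.1) and (4.3),

$$\vartheta_e^{Y(0)}(Q_{x+S(t),\,y+t})=\alpha\langle h_0,\vartheta\rangle.$$

So the first term in (4.1) equals $\alpha\langle h_0,\vartheta\rangle+o(1)$.

Since every $\tau_i$ is positive, the second term equals

$$A=r^{-1}\#\{i:t-h_1(v_i,l_i)<\tau_i\le t\}.$$

The function $h_1$ is $M$-Lipschitz and satisfies $0\le h_1\le M\chi\wedge t$. Fix $\varepsilon>0$, and $K\ge1$ with $\vartheta(\{K\}\times\mathbb R)=0$. Partition $[0,K]\times\mathbb R$ into nonempty sets $B_0,\dots,B_n$ with $\vartheta$-null boundaries, such that $\vartheta(B_0)\le\varepsilon/K$ and $B_1,\dots,B_n$ have diameter at most $\varepsilon$.

Let $c_j$ and $c_j'$ be the infimum and supremum of $h_1$ on $B_j$; both lie in $[0,MK\wedge t]$. The jobs with $(v_i,l_i)\in B_j$ contribute to $A$ an amount between $N_{B_j}(t-c_j,t]$ and $N_{B_j}(t-c_j',t]$. By (3.3), this amount is within $o(1)$ of the interval

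$$[\alpha\vartheta(B_j)c_j,\ \alpha\vartheta(B_j)c_j'],$$

which also contains $\alpha\langle h_11_{B_j},\vartheta\rangle$. These intervals have total length at most $2\alpha M\varepsilon$, because $c_0'\le MK$ and $c_j'-c_j\le M\varepsilon$ for $j\ge1$. The jobs with $v_i>K$ contribute at most $H_K$. Therefore,

$$|A-\alpha\langle h_1,\vartheta\rangle|\le2\alpha M\varepsilon+H_K+\alpha M\langle\chi1_{\{\chi>K\}},\vartheta\rangle+o(1).$$

Let $r\to\infty$, then $\varepsilon\to0$ and $K\to\infty$, and use Lemma 3.3. $\square$

### 4.3. Queue length and workload

For $u\ge0$, define

$$f(u)=\alpha\,\vartheta((u,\infty)\times\mathbb R),\qquad g(u)=C\int_u^\infty f(w)\,dw.$$

Both are probability densities on $[0,\infty)$, by (2.2) and the choice of $C$.

**Lemma 4.2.** *For $t\in\mathcal T$,*

$$Y(t)=\int_0^\infty f(u)z_t(u)\,du+o(1),\qquad CW(t)=\int_0^\infty g(u)z_t(u)\,du+o(1).$$

*Proof.* Take $y=-\infty$ in Lemma 4.1. By (4.2) and Fubini's theorem,

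$$\mu(t)((x,\infty)\times\mathbb R)=\int_0^\infty f(x+u)z_t(u)\,du+o(1).$$

Since $|Y(t)-Z(t)|\le r^{-1}$, the case $x=0$ is the first assertion. Integrating over $x\in[0,K]$ gives

$$C\langle\chi\wedge K,\mu(t)\rangle=\int_0^\infty\big(g(u)-g(K+u)\big)z_t(u)\,du+o(1).$$

An arrived job present at time $t\in\mathcal T$ has age less than $V_t(v_i)\le Mv_i$. Residual service times only decrease, so

$$\langle(\chi-K)^+,\mu(t)\rangle\le\langle(\chi-K)^+,\mu(0)\rangle+H_K.$$

Combining the last two displays with $z_t\le M$,

$$\bigg|CW(t)-\int_0^\infty g(u)z_t(u)\,du\bigg|\le C\langle(\chi-K)^+,\mu(0)\rangle+CH_K+M\int_K^\infty g(u)\,du+o(1).$$

Because $(\chi-K)^+=\chi-\chi\wedge K$, (2.5) implies $\langle(\chi-K)^+,\mu(0)\rangle\Rightarrow\langle(\chi-K)^+,\Theta\rangle$. This limit tends to zero almost surely as $K\to\infty$. Let $r\to\infty$ and then $K\to\infty$, and use Lemma 3.3. $\square$

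## 5. Diffusion limit

State space collapse now follows from an elementary property of the two densities.

**Lemma 5.1.** *There exists $\lambda\in(0,1)$ such that $\kappa:=\int_0^\infty|f-\lambda g|\,du<1$.*

*Proof.* Since $|f-\lambda g|=f-\lambda g+2(\lambda g-f)^+$,

$$\int_0^\infty|f-\lambda g|\,du=1-\lambda+2\lambda\int_0^\infty(g-f/\lambda)^+\,du.$$

The function $f$ is nonincreasing, so $g$ vanishes wherever $f$ does. By dominated convergence, the last integral tends to zero as $\lambda\downarrow0$. Choose $\lambda$ for which it is less than $1/2$. $\square$

**Theorem 5.2** (State space collapse). *For every $T>0$,*

$$\sup_{t\le T}\big\|\hat{\mathcal Z}^r(t)-\vartheta_e^{C\hat W^r(t)}\big\|\Rightarrow0\qquad\text{as }r\to\infty.$$

*Proof.* Put

$$D=\sup_{t\in\mathcal T}|Y(t)-CW(t)|,\qquad\eta_t(u)=z_t(u)-CW(t).$$

The variable $D$ is finite, since only finitely many jobs appear by time $rT$. For $t\in\mathcal T$ and $u\ge0$, the time $s=(t-V_t(u))^+$ belongs to $\mathcal T$ and satisfies $z_t(u)=Y(s)$ and $0\le t-s\le Mu$. Hence

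$$|\eta_t(u)|\le D+C\mathbf w(Mu).\tag{5.1}$$

For every $L>0$,

$$\int_0^\infty(f+g)(u)\,\mathbf w(Mu)\,du\le2\mathbf w(ML)+\sup_{t\le rT}W(t)\int_L^\infty(f+g)(u)\,du.$$

So (3.2) and the tightness of $\sup_{t\le rT}W(t)$ give

$$\int_0^\infty(f+g)(u)\,\mathbf w(Mu)\,du=o(1).\tag{5.2}$$

Since $f$ and $g$ integrate to one, Lemma 4.2 can be rewritten as

$$Y(t)-CW(t)=\int_0^\infty f\eta_t\,du+o(1),\qquad0=\int_0^\infty g\eta_t\,du+o(1).$$

Subtract $\lambda$ times the second relation from the first. By (5.1), (5.2) and Lemma 5.1,

$$|Y(t)-CW(t)|\le\int_0^\infty|f-\lambda g|\,|\eta_t|\,du+o(1)\le\kappa D+o(1).$$

Taking the supremum over $t\in\mathcal T$ gives $D\le\kappa D+o(1)$. Thus

$$D=o(1).\tag{5.3}$$

Next, by (4.2), the function $h_{t,x,y}(v,l)$ differs from the integrand of (3.1), taken at $z=CW(t)$, by at most $\int_0^v|\eta_t(u)|\,du$. Lemma 4.1, Fubini's theorem and (5.1)–(5.3) then yield

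$$\big\|\mu(t)-\vartheta_e^{CW(t)}\big\|\le\int_0^\infty f|\eta_t|\,du+o(1)=o(1),\qquad t\in\mathcal T.\tag{5.4}$$

It remains to show that $\mathcal T=[0,rT]$ with high probability. Consider the event

$$\Omega_M^r=\Big\{Y(0)\le M,\quad\sup_{t\le rT}CW(t)\le M-1,\quad D<1\Big\}.$$

On this event $\mathcal T=[0,t_0]$ for some $t_0$, and $Y(t_0)\le CW(t_0)+D<M$. By right continuity, $Y<M$ for a short time after $t_0$, which forces $t_0=rT$. By (5.3) and the tightness of $Y(0)$ and $\sup_{t\le rT}W(t)$,

$$\lim_{M\to\infty}\liminf_{r\to\infty}\mathbf P(\Omega_M^r)=1.$$

Since (5.4) holds for every fixed $M$, the theorem follows. $\square$

*Proof of Theorem 2.2.* The map $z\mapsto\vartheta_e^z$ is weakly continuous by Lemma 3.1. Proposition 3.2 and the continuous mapping theorem therefore give

$$\vartheta_e^{C\hat W^r(\cdot)}\Rightarrow\vartheta_e^{Z^*(\cdot)}.\tag{5.5}$$

Suppose that $\{z_n\}$ is bounded, that $\xi_n\in\mathbf M$ vanish on $\{0\}\times\mathbb R$, and that $\|\xi_n-\vartheta_e^{z_n}\|\to0$. Along any subsequence on which $z_n\to z$, Lemma 3.1 shows that both $\xi_n$ and $\vartheta_e^{z_n}$ converge weakly to $\vartheta_e^z$. Hence $\mathbf d[\xi_n,\vartheta_e^{z_n}]\to0$. Since $\sup_{t\le T}\hat W^r(t)$ is tight, Theorem 5.2 now implies that for every $T>0$,

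$$\sup_{t\le T}\mathbf d\big[\hat{\mathcal Z}^r(t),\vartheta_e^{C\hat W^r(t)}\big]\Rightarrow0.$$

Together with (5.5) and Theorem 3.1 of [1], this proves $\hat{\mathcal Z}^r(\cdot)\Rightarrow\vartheta_e^{Z^*(\cdot)}$. $\square$
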